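\documentclass[journal]{IEEEtran}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Oblivious Transfer over Fading Channels: Capacity by Optimal Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Oblivious transfer is possible over a slowly fading Gaussian channel whose state is known only to the receiver, but the best achievable rate has been unknown. We give a single-letter expression, an optimal coupling of the fading law with itself, whose distance from the oblivious transfer capacity tends to zero as the signal-to-noise ratio grows. At every signal-to-noise ratio the distance is at most two bits per real spatial dimension. The result holds for any number of antennas and any fading law with a finite logarithmic moment. For complex scalar Rayleigh fading, the capacity converges to an explicit integral of about $2.5$ bits per channel use.
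\end{abstract}

\begin{IEEEkeywords}
Block fading, information-theoretic security, MIMO channel, oblivious transfer capacity, optimal coupling
\end{IEEEkeywords}

\section{Introduction}
A basic task in two-party secure computation is oblivious transfer (OT) \cite{Kil88}. Alice holds two strings and Bob chooses one of them. He must learn that string and nothing about the other, and she must learn nothing about his choice. Noiseless communication cannot provide this with information-theoretic security, but a noisy channel can \cite{CK88}.

Nascimento and Winter \cite{NW08} introduced the \emph{OT capacity}, the largest string length per channel use. Ahlswede and Csisz\'ar \cite{AC13} found it for erasure channels and gave a general upper bound, which Rao and Prabhakaran \cite{RP14} improved. Koyama and Watanabe \cite{KW26} recently gave a protocol based on linear hashing, and with it found the capacity of the ternary typewriter channel. These works concern finite alphabets.

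Isaka \cite{Isa10} constructed OT from the Gaussian channel. Ravi, Dey and Viterbo \cite{RDV16} then posed the problem for slowly fading OFDM and MIMO channels whose state is known only to Bob. Their scheme pairs strong subchannels with weak ones and uses wiretap codes. These are achievability results. To our knowledge, no matching converse was known for fading channels, even at high signal-to-noise ratio (SNR).

In this paper we determine the OT capacity of a slowly fading MIMO channel with an \emph{arbitrary} fading law, up to a gap that is bounded at every SNR and \emph{vanishes} at high SNR. Bob should announce two channel states, the true one and a decoy, and the capacity is governed by the best joint law of the two.

Our converse couples two runs of an arbitrary protocol, one for each choice of Bob. It uses the functional of \cite{RP14}, but lets the auxiliary variable depend on the states of both runs. Our scheme applies the hashing protocol of \cite{KW26} to a reflection of the Gaussian noise. A determinant inequality shows that the two bounds meet.

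Sec.~\ref{sec:pair} studies a fixed pair of states and states this inequality. Sec.~\ref{sec:ot} proves the capacity result, and Sec.~\ref{sec:high} evaluates it at high SNR. Sec.~\ref{sec:con} lists what remains open. Throughout, $\log$ has base two, $\Ent$ is entropy, $h$ is differential entropy, and matrix norms are operator norms unless marked otherwise.

\section{A Pair of Gaussian Channels}\label{sec:pair}
Let $H,H'$ be real matrices with $a$ columns, let $F$ be $a\times a$, and let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. Consider
\begin{equation}
Y=HX+Z,\quad Y'=H'X+Z',\quad Q=FX+N
\label{eq:pair}
\end{equation}
where $Z,Z',N$ are independent standard Gaussian vectors, independent of $X$. Define
\begin{equation}
U(H,H',\Sigma):=\min_F\left[I(X;Y|Q)+I(X;Q|Y')\right].
\label{eq:U}
\end{equation}
For $H=H'$ this is the functional of \cite{RP14}, restricted to Gaussian $Q$. Bounds of the same shape appear in secret-key agreement \cite{GA10}. With $G=H^\top H$, $G'=H'^\top H'$ and $A=\Sigma^{-1}+F^\top F$, we have
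\begin{equation}
U=\min_{A\succeq\Sigma^{-1}}\frac12\log\frac{f(A)}{\det(\Sigma^{-1}+G')}
\label{eq:Udet}
\end{equation}
where
\[f(A):=\frac{\det(A+G)\det(A+G')}{\det A}.\]

\subsection{Scalar Model}
The scalar case shows why $U$ should be the right quantity. Let $H,H'>0$. Given $X$, the outputs $HX+Z$ and $H'X-Z$ each have the correct law for their channel, and their sum $S=(H+H')X$ is known to Alice. We will turn these two outputs into two keys. The first key is hidden from an observer of the second output at rate
\[h(S|Y')-h(Z)=\frac12\log\frac{(H+H')^2}{\Sigma^{-1}+H'^2}.\]
On the other hand, $f$ has its unique minimum $(H+H')^2$ at $A=HH'$. So this rate equals $U$ once $\Sigma$ is large enough. Note that the best $Q$ depends on \emph{both} states.

\subsection{Vector Model}
We record three elementary properties of $U$.

First, $f(A)\ge\det A$, so the minimizers in \eqref{eq:Udet} exist and are locally bounded. Hence $U$ is continuous. Also $0\le U\le I(X;Y)$.

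Second, for fixed $F$, each term of \eqref{eq:U} has the form $\frac12\log\det(I+L(\Sigma^{-1}+M)^{-1}L^\top)$ with $M\succeq0$. Thus $U$ is nondecreasing in $\Sigma$, and
\begin{equation}
U(H,H',s\Sigma)\le U(H,H',\Sigma)+a\log s,\qquad s\ge1.
\label{eq:scale}
\end{equation}

Third,
\begin{equation}
I(X;Y|Y')\le U\le I(X;Y|Y')+a/2.
\label{eq:sand}
\end{equation}
The left inequality follows by expanding $I(X;Q,Y|Y')$, and the right one by choosing $F^\top F=G'$.

Now let $H_0,H_1$ be $b\times a$ matrices with outputs $Y_0,Y_1$ as in \eqref{eq:pair}, and put $r:=\min\{a,b\}$. For $k\times b$ matrices $L_0,L_1$ with orthonormal rows and $c\in\{0,1\}$, define
\begin{equation}
\begin{split}
S&:=(L_0H_0+L_1H_1)X\\
\rho_c&:=h(S|Y_{1-c})-\frac k2\log(2\pi e)
\end{split}
\label{eq:rho}
\end{equation}
with $\rho_c=0$ if $k=0$. The next lemma is the vector form of the scalar computation. It is proved in Appendix~\ref{app1}.

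\begin{lemma}\label{lem}
Fix $\theta>1$. Let $s_{c,1}\ge\dots\ge s_{c,b}$ be the eigenvalues of $H_c\Sigma H_c^\top$. Let $k\le r$ be the largest index with $\max\{s_{0,k},s_{1,k}\}\ge\theta$, or zero if there is none. Put $w_c:=\frac12\sum_{i>k}\log(1+s_{c,i})$. Then there are $L_0,L_1$ such that, for both $c=0$ and $c=1$,
\[\rho_c\ge U(H_c,H_{1-c},\Sigma)+k\log(1-\theta^{-1/2})-w_0-w_1.\]
They can be chosen as measurable functions of $(H_0,H_1,\Sigma)$.
\end{lemma}

The loss does not depend on the angles between the row spaces of $H_0$ and $H_1$. This matters because the best pairing of states may change with the SNR.

\section{Oblivious Transfer over Fading Channels}\label{sec:ot}
\subsection{Block-Fading Model}
There are $m$ blocks of $T$ channel uses, and $n=mT$. At time $t$ in block $i$, Bob receives
\begin{equation}
Y[t]=H_iX[t]+Z[t].
\label{eq:ch}
\end{equation}
Here $X[t]\in\mathbb R^a$, and the $Z[t]\in\mathbb R^b$ are i.i.d.\ standard Gaussian. The states $H_i$ are i.i.d., independent of the noise, with a law $\mu$ satisfying $\E\log(1+\|H\|)<\infty$. Only Bob learns $H_i$, at the start of block $i$. In each block Alice must satisfy $\sum_t\|X[t]\|^2\le TP$. A complex channel is treated as a real one with $a$ and $b$ doubled.

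The parties have private randomness. Before, between and after the channel uses, they may exchange finitely many rounds of noiseless, possibly real-valued, messages. They follow the protocol but may examine their entire views. This is the channel of \cite{RDV16}, with an arbitrary law in place of Rayleigh fading.

Alice holds independent uniform strings $M_0,M_1\in\{0,1\}^\ell$, and Bob holds a bit $B$. A protocol is \emph{$\epsilon$-secure} if the following hold, with distances measured in total variation.
\begin{enumerate}
\item For each value of $B$, Bob recovers $M_B$ with probability at least $1-\epsilon$.
\item For each value of $B$, the joint law of $M_{1-B}$ and Bob's view is within $\epsilon$ of the product of its marginals.
\item The laws of Alice's view under $B=0$ and $B=1$ are within $\epsilon$ of each other.
\end{enumerate}
A rate is achievable if, for every $\epsilon>0$ and all large $T$, there are an $m$ and an $\epsilon$-secure protocol with $\ell/n$ at least that rate. The OT capacity $C(P)$ is the supremum of achievable rates. As usual for capacity, one transfer may span many blocks. In \cite{RDV16}, a long transfer is instead cut into pieces that are each completed within one block.

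Call a random triple $(H,H',\Sigma)$ \emph{$P$-admissible} if $H\sim\mu$, $\Sigma\succ0$, $\tr\Sigma\le P$, and $(H',H,\Sigma)$ has the same law as $(H,H',\Sigma)$. Define
\begin{equation}
\Phi(P):=\sup\E\,U(H,H',\Sigma)
\label{eq:Phi}
\end{equation}
over all $P$-admissible triples. The moment assumption makes $\Phi(P)$ finite.

\subsection{Upper and Lower Bounds}
\begin{proposition}\label{prop:ub}
For every $P>0$, $C(P)\le\Phi(P)$.
\end{proposition}

Since Alice cannot tell Bob's choice, a run with $B=0$ and a run with $B=1$ can be coupled so that she almost always sees the same thing in both. Every protocol therefore induces a coupling of $\mu$ with itself, whether or not it ever reveals a state. Appendix~\ref{app2} gives the proof.

\begin{proposition}\label{prop:lb}
Let $\omega=(H_0,H_1,\Sigma)$ be $P'$-admissible for some $P'<P$. Let $k\le r$, $L_0$ and $L_1$ be measurable functions of $\omega$ for which $\rho_0,\rho_1$ in \eqref{eq:rho} are bounded below. Then
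\[C(P)\ge\min\{\E\rho_0,\E\rho_1\}.\]
\end{proposition}

\begin{IEEEproof}
Fix $\delta>0$, take $m=T$, and let $T\to\infty$. An average over the $n$ uses is a mean of $T$ averages of $m$ i.i.d.\ terms. So the law of large numbers holds in $L^1$ for the integrable quantities below.

\emph{Step 1: A decoy state.} In each block, Bob draws $(H',\Sigma)$ from the conditional law of the admissible triple given his true state $H$. He announces $\omega=(H_0,H_1,\Sigma)$, where $H_B=H$ and $H_{1-B}=H'$. By admissibility, the law of $\omega$ does not depend on $B$.

Alice sends i.i.d.\ $\mathcal N(0,\Sigma)$ inputs, or zeros if these would violate the power constraint. The latter happens in some block with probability at most $am\Pr\{\chi^2_T>TP/P'\}\to0$, so we may ignore it.

\emph{Step 2: Two candidates.} For each channel use, Alice writes $S/\delta=D+\xi$ with $D\in\mathbb Z^k$ and $\xi\in[0,1)^k$, and announces $\xi$. Rounding coordinatewise, Bob computes
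\begin{align*}
W_0&=\lfloor L_0Y/\delta\rfloor&&\text{if }B=0\\
W_1&=\lceil L_1Y/\delta-\xi\rceil&&\text{if }B=1.
\end{align*}
The other candidate, which he does not know, is defined by $W_0+W_1=D$. In both cases
\begin{equation}
W_0=\lfloor(L_0H_0X+\tilde Z)/\delta\rfloor
\label{eq:W}
\end{equation}
where $\tilde Z=L_0Z$ if $B=0$ and $\tilde Z=-L_1Z$ if $B=1$. Given $(\omega,X)$, the vector $\tilde Z$ is standard Gaussian in either case. Hence the joint law of the sequence of triples $(\omega,X,W_0)$ does not depend on $B$.

Add to $W_0$ an independent uniform point of $[0,1)^k$ and multiply by $\delta$. The result is within $\delta$ of $L_0H_0X+\tilde Z$ in each coordinate. The Gaussian entropy bound then gives
\begin{equation}
R_1:=\Ent(W_0|\omega,X)\le\E[k]\log\frac{\sqrt{2\pi e}\,(1+\delta)}{\delta}.
\label{eq:R1}
\end{equation}
For either fixed value of $B$, since $h(\xi|\omega,Y)\le0$,
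\begin{align}
\Ent(D|\omega,Y,\xi)&=h(S/\delta|\omega,Y)-h(\xi|\omega,Y)\nonumber\\
&\ge\E\rho_{1-B}+\E[k]\log\frac{\sqrt{2\pi e}}{\delta}.
\label{eq:R2}
\end{align}

\emph{Step 3: Reconciliation.} This step and the next follow \cite{KW26}, adapted to integer vectors. Let $p$ be a prime between $2^{n(R_1+2\delta)}$ and four times this number. Alice draws a uniformly random linear form $\varphi$ modulo $p$ and announces $\varphi$ and $\varphi(D^n)$. Bob replies with $\varphi(W_0^n)$. If $B=1$, he computes it as $\varphi(D^n)-\varphi(W_1^n)$.

Alice lists the sequences whose entries are less than $p/2$ in absolute value and whose conditional probability under \eqref{eq:W} is at least $2^{-n(R_1+\delta)}$. The list contains $W_0^n$ with probability tending to one. For the condition on the entries, this follows from a union bound and $\E\log(1+\|W_0\|)<\infty$. The list has at most $2^{n(R_1+\delta)}$ members, and each wrong member matches Bob's reply with probability $1/p$. So Alice recovers $W_0^n$, and hence $W_1^n$, with vanishing error probability.

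\emph{Step 4: Transfer.} Alice announces a random universal hash function $\psi$ with $\ell$ output bits. Using her decoded sequences, she sends $M_c\oplus\psi(W_c^n)$ for $c=0,1$. Bob knows $W_B^n$ and recovers $M_B$. By Step~2, Alice's view has the same law for both values of $B$.

For Alice's privacy we use the leftover hash lemma \cite{TW} in the following form. Suppose the conditional probability of $W$ given $V$ is at most $2^{-\lambda}$, except with probability $\epsilon$. Let $\Gamma$ take at most $p$ values, and let $\psi$ be independent of $(W,V,\Gamma)$. Then $\psi(W)$ is within $2\epsilon+\sqrt{p\,2^{\ell-\lambda}}$ of being uniform and independent of $(V,\Gamma,\psi)$.

Take $W=W_{1-B}^n$ and $\Gamma=\varphi(D^n)$, and let $V$ consist of $\varphi$ and Bob's view after Step~2. Given $V$, the sequence $W$ is a known translate of $D^n$. So we may take $\lambda=n(\Ent(D|\omega,Y,\xi)-\delta)$. By \eqref{eq:R1} and \eqref{eq:R2}, $M_{1-B}$ is hidden if
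\[\ell/n\le\min_c\E\rho_c-r\log(1+\delta)-4\delta.\]
Now let $\delta\to0$.
\end{IEEEproof}

\subsection{Capacity}
Lemma~\ref{lem} brings the two bounds together.

\begin{theorem}\label{thm:main}
For every fading law with $\E\log(1+\|H\|)<\infty$ and every $P>0$, the OT capacity of the channel \eqref{eq:ch} satisfies
\begin{equation}
\Phi(P)-2\min\{a,b\}\le C(P)\le\Phi(P).
\label{eq:gap}
\end{equation}
Moreover, $\Phi(P)-C(P)\to0$ as $P\to\infty$.
\end{theorem}

\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:ub}. Take a $P$-admissible triple $(H_0,H_1,\Sigma)$ and $0<\eta<1/2$, and replace $\Sigma$ by
\[\Sigma_\eta:=(1-2\eta)\Sigma+(\eta P/a)I.\]
The new triple is $(1-\eta)P$-admissible. By monotonicity and \eqref{eq:scale}, $U$ decreases by at most $-a\log(1-2\eta)$. Apply Lemma~\ref{lem} to the new triple. Proposition~\ref{prop:lb} and the symmetry of the triple give
\begin{multline}
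C(P)\ge\E\,U(H_0,H_1,\Sigma)+a\log(1-2\eta)\\
+\E\left[k\log(1-\theta^{-1/2})-w_0-w_1\right].
\label{eq:lb}
\end{multline}

Each $w_c$ has at most $r-k$ nonzero terms, and these come from eigenvalues below $\theta$. Hence $w_c\le\frac{r-k}2\log(1+\theta)$. For $\theta=3$, the bracket in \eqref{eq:lb} is at least $-2k-2(r-k)=-2r$. Letting $\eta\to0$ proves \eqref{eq:gap}.

Let $\sigma(H)$ be the smallest nonzero singular value of $H$, with $\sigma(0)=\infty$. The nonzero eigenvalues of $H_c\Sigma_\eta H_c^\top$ are at least $\eta P\sigma(H_c)^2/a$. So $w_c=0$ unless $\sigma(H_c)^2<a\theta/(\eta P)$. The probability of this event does not depend on the coupling. Therefore
\begin{multline*}
\Phi(P)-C(P)\le-a\log(1-2\eta)-r\log(1-\theta^{-1/2})\\
+r\log(1+\theta)\,\mu\{\sigma(H)^2<a\theta/(\eta P)\}.
\end{multline*}
Let $P\to\infty$, and then let $\theta\to\infty$ and $\eta\to0$.
\end{IEEEproof}

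\section{Evaluation at High SNR}\label{sec:high}
In this section, $\sup_\pi$ ranges over all joint laws of $(H,H')$ whose two marginals equal $\mu$. Such a law can be made symmetric by swapping $H$ and $H'$ with probability $1/2$. This changes neither of the objectives below.

\subsection{Full Column Rank}
\begin{theorem}\label{thm:full}
Suppose $H$ has rank $a$ almost surely, and let $\lambda_1,\dots,\lambda_a$ be the eigenvalues of $G^{-1}G'$. Then
\begin{equation}
\lim_{P\to\infty}C(P)=\sup_\pi\E\sum_{j=1}^a\log\left(\lambda_j^{1/4}+\lambda_j^{-1/4}\right).
\label{eq:full}
\end{equation}
\end{theorem}

\begin{IEEEproof}
In \eqref{eq:Phi} we may replace $U$ by the average $\bar U$ of $U(H,H',\Sigma)$ and $U(H',H,\Sigma)$. By \eqref{eq:Udet},
\[\bar U=\frac12\log\frac{\min_{A\succeq\Sigma^{-1}}f(A)}{\sqrt{\det(\Sigma^{-1}+G)\det(\Sigma^{-1}+G')}}.\]
We claim that
\[\min_{A\succ0}\frac{f(A)}{\sqrt{\det G\det G'}}=\prod_j\left(\lambda_j^{1/4}+\lambda_j^{-1/4}\right)^2.\]
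Both sides are invariant under a simultaneous congruence of $G$ and $G'$. So assume $G=\mathrm{diag}(\lambda_j^{-1/2})$ and $G'=G^{-1}$. Put
\[B_1=[A^{1/2}\ \ G^{1/2}],\qquad B_2=[G^{-1/2}A^{-1/2}\ \ I].\]
The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\begin{align*}
f(A)&=\det(B_1B_1^\top)\det(B_2B_2^\top)\\
&\ge\det(B_1B_2^\top)^2=\det(G^{-1/2}+G^{1/2})^2
\end{align*}
with equality at $A=I$. This proves the claim.

For $\Sigma=(P/a)I$, the unconstrained minimizer is feasible once $P$ is large. So $\bar U$ increases to the sum in \eqref{eq:full} as $P\to\infty$. By monotonicity, that sum also bounds $\bar U$ for every $\Sigma$. Monotone convergence shows that $\Phi(P)$ tends to the right side of \eqref{eq:full}, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

Consider a real scalar channel with $\E|\log G|<\infty$, and let $\gamma$ be the quantile function of $G$. The objective in \eqref{eq:full} is $\log(2\cosh(x/4))$ with $x=\ln G-\ln G'$. It is convex in $x$, so the best coupling pairs opposite quantiles \cite{CSS76}. Thus
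\[\lim_{P\to\infty}C(P)=\int_0^1\log\frac{\sqrt{\gamma(u)}+\sqrt{\gamma(1-u)}}{(\gamma(u)\gamma(1-u))^{1/4}}\,du.\]
For a complex scalar channel the value doubles. For independently fading parallel subchannels the values add, since the objective is a sum whose terms can be maximized simultaneously.

For complex Rayleigh fading, $\gamma(u)=-\ln(1-u)$ up to scale. The limit per subchannel is
\[\int_0^1\log\left(2+\sqrt{\frac{\ln u}{\ln(1-u)}}+\sqrt{\frac{\ln(1-u)}{\ln u}}\right)du\]
which is about $2.5$ bits. For comparison, the rate of the two-subchannel scheme of \cite{RDV16} tends to $\E|\log(G/G')|=2$ bits, with $G,G'$ independent exponential variables. This is one bit per subchannel.

\subsection{Arbitrary Rank}
When $H$ has a kernel, the capacity can grow with $\log P$.

\begin{theorem}\label{thm:dof}
If $\E\log(1+\sigma(H)^{-2})<\infty$, then
\[\lim_{P\to\infty}\frac{C(P)}{\frac12\log P}=\sup_\pi\E\left[\rank\begin{bmatrix}H\\H'\end{bmatrix}-\rank H'\right].\]
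\end{theorem}

\begin{IEEEproof}
By \eqref{eq:sand} and \eqref{eq:gap}, we may replace $C(P)$ by the supremum of the expected value of
\[I(X;Y|Y')=\tfrac12\log\det\left(I+H(\Sigma^{-1}+G')^{-1}H^\top\right).\]
Let $\Pi$ be the projection onto $\ker H'$. The rank difference in the theorem equals $d:=\rank(H\Pi)$.

If $\tr\Sigma\le P$, then $(\Sigma^{-1}+G')^{-1}\preceq\sigma(H')^{-2}I+P\Pi$. Since $\log\det(I+\cdot)$ is subadditive on positive semidefinite matrices, $I(X;Y|Y')$ is at most
\[\frac b2\log\left(1+\frac{\|H\|^2}{\sigma(H')^2}\right)+\frac d2\log(1+P\|H\|^2).\]
For $P\ge1$, its expectation is at most $\frac12\E[d]\log P$ plus a constant that depends only on $\mu$.

Conversely, $\Sigma=(P/a)I$ gives $(\Sigma^{-1}+G')^{-1}\succeq(P/a)\Pi$. Fatou's lemma then gives the matching lower bound for each $\pi$.
\end{IEEEproof}

For i.i.d.\ Gaussian entries, the independent coupling is optimal in Theorem~\ref{thm:dof}, and the limit is $\min\{a,2b\}-\min\{a,b\}$.

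Dependence between subchannels can lower the limit. Take three parallel subchannels, each with gain $0$ or $1$ with probability $1/2$. If the gains are independent, pairing complementary patterns gives $3/2$. Suppose instead that the pattern is uniform on $\{000,011,101,110\}$. Any two distinct patterns then differ in exactly two places, and the limit is only $1$. The Shannon capacity has pre-log $3/2$ in both cases.

\section{Concluding Remarks}\label{sec:con}
We have shown that OT over a slowly fading Gaussian channel reduces, at high SNR, to choosing a coupling of the fading law with itself. Announcing one decoy state is asymptotically optimal among all interactive protocols.

The exact capacity at a fixed SNR remains open in general, although \eqref{eq:gap} bounds the uncertainty. Our converse also needs long blocks, because it pays once per block for a description of the two states. Fast fading and malicious parties are not covered.

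\appendices

\section{Proof of Lemma~\ref{lem}}\label{app1}
Replacing $H_c$ by $H_c\Sigma^{1/2}$, we may assume $\Sigma=I$. If $k=0$, then $U(H_c,H_{1-c},I)\le I(X;Y_c)=w_c$ and there is nothing to prove. Let $k\ge1$.

\emph{Step 1: Reduction to a determinant.} Let the rows of $\tilde L_c$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $H_cH_c^\top$, and put $K_c:=\tilde L_cH_c$. By symmetry, assume $K_0K_0^\top\succeq\theta I$. We take $L_0=\tilde L_0$ and $L_1=O\tilde L_1$ for an orthogonal $k\times k$ matrix $O$.

The part of $Y_c$ discarded by $\tilde L_c$ has independent noise and carries $w_c$ bits about $X$. Hence
\begin{align*}
U(H_c,H_{1-c},I)&\le U(K_c,K_{1-c},I)+w_c\\
h(S|Y_{1-c})&\ge h(S|\tilde L_{1-c}Y_{1-c})-w_{1-c}.
\end{align*}
For a $k\times k$ matrix $R$, let
\[\Omega(R):=\begin{bmatrix}I+K_0K_0^\top&K_0K_1^\top-R\\K_1K_0^\top-R^\top&I+K_1K_1^\top\end{bmatrix}.\]
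Then $\Omega(O)$ is the covariance of $(K_0X-O\tilde Z,\,K_1X+\tilde Z)$, where $\tilde Z$ is standard Gaussian. The first component plus $O$ times the second is $S$. So
\[h(S|\tilde L_cY_c)-\frac k2\log(2\pi e)=\frac12\log\frac{\det\Omega(O)}{\det(I+K_cK_c^\top)}.\]
Let $A$ minimize $f$ over $A\succeq I$, where $f$ is now formed from $K_0^\top K_0$ and $K_1^\top K_1$. By \eqref{eq:Udet}, it suffices to find $O$ with
\begin{equation}
\det\Omega(O)\ge(1-\theta^{-1/2})^{2k}f(A).
\label{eq:goal}
\end{equation}
The eigenvectors, and a maximizer of $\det\Omega(O)$ over the compact orthogonal group, can be selected measurably.

\emph{Step 2: A contraction that attains $f(A)$.} Put $\hat K_c:=K_cA^{-1/2}$, and let $\hat K$ be $\hat K_0$ stacked above $\hat K_1$. Define
\begin{gather*}
\Delta_c:=I+\hat K_c\hat K_c^\top,\qquad\Delta:=\mathrm{diag}(\Delta_0,\Delta_1)\\
R:=\hat K_0\hat K_1^\top,\qquad\Lambda:=I-\hat K^\top\Delta^{-1}\hat K.
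\end{gather*}
By the matrix inversion lemma, the gradient of $\ln f$ at $A$ is
\[\sum_c(A+K_c^\top K_c)^{-1}-A^{-1}=A^{-1/2}\Lambda A^{-1/2}.\]
Since $A^{-1/2}$ commutes with $A-I$, the first-order conditions for a minimum read
\begin{equation}
\Lambda\succeq0,\qquad\Lambda(A-I)=0.
\label{eq:kkt}
\end{equation}
The first condition says $\|\Delta^{-1/2}\hat K\|\le1$. Equivalently,
\begin{equation}
\Delta-\hat K\hat K^\top=\begin{bmatrix}I&-R\\-R^\top&I\end{bmatrix}\succeq0
\label{eq:contr}
\end{equation}
so $\|R\|\le1$. The identity in \eqref{eq:contr} also gives
\[\Omega(R)=\Delta+\hat K(A-I)\hat K^\top\succeq\Delta.\]
By the second condition in \eqref{eq:kkt},
\begin{align}
\det\Omega(R)&=\det\Delta\,\det\left(I+(I-\Lambda)(A-I)\right)\nonumber\\
&=\det\Delta\,\det A=f(A).
\label{eq:dual}
\end{align}

\emph{Step 3: Rounding $R$ to an orthogonal matrix.} Obtain $O$ from a singular value decomposition of $R$ by raising all singular values to one. Let the columns of $V_0$ and $V_1$ be the left and right singular vectors whose singular value is already one. There may be none. With $\Pi:=I-V_0V_0^\top$, we have $O-R=\Pi(O-R)$ and $\|O-R\|\le1$. We claim that
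\begin{equation}
\theta\|\Pi z\|^2\le z^\top\Delta_0z\qquad\text{for all }z\in\mathbb R^k.
\label{eq:claim}
\end{equation}

Put $E_c:=\hat K_c^\top V_c$. Then $E_1^\top\hat K_0^\top=V_0^\top$ and $E_1^\top E_0=I$. If $\Lambda x=0$, then $x=\hat K^\top v$ for $v=\Delta^{-1}\hat Kx$, and $v$ lies in the kernel of the matrix in \eqref{eq:contr}. That kernel consists of the vectors $(V_0u,V_1u)$. Together with \eqref{eq:kkt}, this gives
\[\mathrm{range}(A-I)\subseteq\ker\Lambda\subseteq\mathrm{range}(E_0+E_1).\]

Given $z$, define
\begin{gather*}
y:=\hat K_0^\top z,\qquad u:=(I+E_0^\top E_0)^{-1}(E_0^\top y+V_0^\top z)\\
\tilde z:=z-V_0u,\qquad x:=\hat K_0^\top\tilde z=y-E_0u.
\end{gather*}
The choice of $u$ makes $(E_0+E_1)^\top x=0$. Hence $Ax=x$, and $K_0^\top\tilde z=A^{1/2}x=x$. Moreover,
\[x=(I+E_0E_0^\top)^{-1}(y-E_0V_0^\top z)\]
and the matrix $(I+E_0E_0^\top)^{-1}[\,I\ \ {-E_0}\,]$ has norm at most one. Since $\Pi z=\Pi\tilde z$, we obtain
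\[\theta\|\Pi z\|^2\le\theta\|\tilde z\|^2\le\|K_0^\top\tilde z\|^2\le\|y\|^2+\|z\|^2\]
which is \eqref{eq:claim}.

For any $v=(z_0,z_1)$, \eqref{eq:claim} and $\Delta_1\succeq I$ give
\[2|z_0^\top(O-R)z_1|\le2\|\Pi z_0\|\,\|z_1\|\le\theta^{-1/2}v^\top\Delta v.\]
Therefore
\[\Omega(O)\succeq\Omega(R)-\theta^{-1/2}\Delta\succeq(1-\theta^{-1/2})\Omega(R).\]
Taking determinants and using \eqref{eq:dual} proves \eqref{eq:goal}.

\section{Proof of Proposition~\ref{prop:ub}}\label{app2}
We use the following fact. If two pairs $(M,V)$ and $(M',V')$ agree with probability at least $1-\epsilon$, and $M'$ has $\ell$ bits, then
\begin{equation}
\Ent(M'|V')\le\Ent(M|V)+1+\epsilon\ell.
\label{eq:cont}
\end{equation}
To see this, condition on the indicator of agreement. Fix $\delta,\kappa>0$.

\emph{Step 1: Finitely many tests.} A \emph{test} consists of a matrix $F$ and conditional densities $q(Y|Q)$ and $q'(Q|Y')$. Its score is
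\[\zeta:=-\log q(Y|Q)-\log q'(Q|Y')-\frac{a+b}2\log(2\pi e).\]
Let $v(\omega)$ be the expected score in the model \eqref{eq:pair} with parameters $\omega=(H,H',\Sigma)$. If $q$ and $q'$ are Gaussian with linear means and fixed covariances, then $v$ is continuous in $\omega$ and nondecreasing in $\Sigma$. At any given $\omega$, the minimizing $F$ and the true conditional densities form such a test, and it has $v(\omega)=U(\omega)$.

The set $\mathcal K$ of triples with $\|H\|,\|H'\|\le\kappa$ and $\delta I\preceq\Sigma\preceq(P+\delta)I$ is compact, and $U$ is continuous. So there are Gaussian tests $1,\dots,\nu$ with
\begin{equation}
\min_{1\le j\le\nu}v_j(\omega)\le U(\omega)+\delta\qquad\text{on }\mathcal K.
\label{eq:net}
\end{equation}
We add a test $0$, in which $F=0$, $q$ is proportional to $(1+\|Y\|^2)^{-b}$, and $q'$ is standard Gaussian. The tests depend neither on $T$ nor on the protocol.

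\emph{Step 2: Two runs.} Consider an $\epsilon$-secure protocol. Maximally couple Alice's views under $B=0$ and $B=1$, and complete each view to a full run using its conditional law. Variables of the run with $B=1$ carry primes. Each run has its true law. On an event $\mathcal E$ of probability at least $1-\epsilon$, the strings, the channel inputs and the transcripts $\tau,\tau'$ agree.

For block $i$, put
\[\Sigma_i:=\delta I+\frac1T\sum_{t\text{ in block }i}X[t]X[t]^\top\]
and $\omega_i:=(H_i,H_i',\Sigma_i)$. If $\mathcal E$ holds and $\omega_i\in\mathcal K$, let $J_i$ be the first minimizing index in \eqref{eq:net} at $\omega_i$. Otherwise let $J_i=0$. The vector $J=(J_1,\dots,J_m)$ may depend on everything in both runs, but
\[\Ent(J)\le m\log(\nu+1).\]
For $t$ in block $i$, define
\[Q[t]:=F_{J_i}X[t]+N[t]=F_{J_i}X'[t]+N[t]\]
where the $N[t]$ are i.i.d.\ standard Gaussian and independent of both runs. The two expressions agree because $F_0=0$.

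\emph{Step 3: The run in which Bob learns $M_0$.} We follow the secret-key converse of \cite{Mau93,AC93}, keeping track of $J$. Give Bob all his channel states at the start, and include all private randomness in the initial views $\alpha_0$ of Alice and $\beta_0$ of Bob. At any stage let $\alpha,\beta$ be their views. Let $\mathcal F$ consist of $J$, the transcript so far, and the $Q[t]$ so far. We track $I(\alpha;\beta|\mathcal F)$.

Initially it is at most $\Ent(J)$, because $\alpha_0$ and $\beta_0$ are independent. A noiseless message is a function of one view and is added to $\mathcal F$, so it causes no increase. After channel use $t$, the quantity becomes
\[I(\alpha;\beta|\mathcal F,Q[t])+I(\alpha;Y[t]\,|\,\beta,\mathcal F,Q[t]).\]
The first term is at most $I(\alpha;\beta|\mathcal F)$, since $Q[t]$ is independent of $\beta$ given $(\alpha,\mathcal F)$. The variables $\alpha,\beta,\mathcal F,Q[t]$ are functions of $(\alpha_0,\beta_0,J,Z^{t-1},N^t)$. So the second term is at most
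\[h(Y[t]\,|\,Q[t],J)-h(Z[t]\,|\,\alpha_0,\beta_0,J,Z^{t-1}).\]
The subtracted entropies sum to $h(Z^n|\alpha_0,\beta_0,J)$, which is at least $h(Z^n)-\Ent(J)$. Since $M_0$ is part of Alice's view and Bob decodes it, Fano's inequality gives
\begin{multline}
\Ent(M_0|J,\tau,Q^n)\le1+\epsilon\ell+2\Ent(J)\\
+\sum_th(Y[t]\,|\,Q[t],J)-h(Z^n).
\label{eq:run0}
\end{multline}

\emph{Step 4: The run in which Bob must not learn $M_0'$.} Let $\beta'$ be his final view. Alice's privacy and \eqref{eq:cont} give
\begin{align*}
(1-\epsilon)\ell-1&\le\Ent(M_0'|\beta')\\
&\le\Ent(J)+I(M_0';Q^n|\beta',J)\\
&\qquad+\Ent(M_0'|J,\tau',Q^n).
\end{align*}
Since $N^n$ is independent of both runs,
\[I(M_0';Q^n|\beta',J)\le\sum_th(Q[t]\,|\,Y'[t],J)-h(N^n).\]
By \eqref{eq:cont}, $\Ent(M_0'|J,\tau',Q^n)$ exceeds the left side of \eqref{eq:run0} by at most $1+\epsilon\ell$. Now bound each conditional differential entropy by a cross entropy. This gives
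\begin{equation}
(1-3\epsilon)\ell\le3+3m\log(\nu+1)+\sum_t\E\,\zeta[t]
\label{eq:sum}
\end{equation}
where $\zeta[t]$ is the score of test $J_i$ at $(Y[t],Y'[t],Q[t])$.

\emph{Step 5: The expected score.} Suppose $J_i=j\ge1$, and average over $N^n$. The sum of $\zeta[t]$ over block $i$ is then
\[T\,v_j(H_i,H_i',\Sigma_i-\delta I)\]
plus a linear function of the block sums
\[\sum_tX[t]Z[t]^\top,\qquad\sum_t\left(Z[t]Z[t]^\top-I\right)\]
and their primed versions. The coefficients are bounded in terms of $\kappa$ and the tests.

Within its own run, $Z[t]$ is independent of $(X^t,Z^{t-1})$. So the two sums have mean squared Frobenius norms at most $bTP$ and $b(b+1)T$, and likewise for the primed sums. These bounds are unconditional, so the dependence of $J_i$ on the noise is harmless. By monotonicity of $v_j$, \eqref{eq:net} and $U\ge0$, the event $\{J_i\ge1\}$ contributes at most
\[T(\E\,U(\omega_i)+\delta)+O(\sqrt T)\]
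to \eqref{eq:sum}. The implied constant does not depend on the protocol or on $m$.

The event $\{J_i=0\}$ has probability at most
\[\epsilon':=\epsilon+2\mu\{\|H\|>\kappa\}.\]
On this event, after averaging over $N^n$, the score is at most a constant depending on $b$, plus
\[b\log(1+\|H_i\|^2)+b\log(1+\|X[t]\|^2+\|Z[t]\|^2).\]
The first logarithm is integrable and has a fixed law. By Jensen's inequality, the second term contributes at most $Tb\epsilon'\log(1+(P+b)/\epsilon')$ over the block. So the event contributes at most $T\chi(\epsilon')$, where $\chi$ depends only on $\mu$ and $P$, and $\chi(x)\to0$ as $x\to0$. Thus
\begin{multline*}
(1-3\epsilon)\frac\ell n\le\frac1m\sum_i\E\,U(H_i,H_i',\Sigma_i)\\
+\delta+\chi(\epsilon')+O(T^{-1/2}).
\end{multline*}

\emph{Step 6: Symmetrization.} Keep the coupling and the matrices $\Sigma_i$. Repeat the argument for $M_1$, with the roles of the two runs exchanged. This gives the same bound with $U(H_i',H_i,\Sigma_i)$.

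Choose $i$ uniformly, and swap $H_i$ and $H_i'$ with probability $1/2$. The resulting triple is $(P+a\delta)$-admissible. Averaging the two bounds and using \eqref{eq:scale}, we obtain
\begin{multline*}
(1-3\epsilon)\frac\ell n\le\Phi(P)+a\log\left(1+\frac{a\delta}P\right)\\
+\delta+\chi(\epsilon')+O(T^{-1/2}).
\end{multline*}
Letting $T\to\infty$, $\epsilon\to0$, $\kappa\to\infty$ and $\delta\to0$, in this order, gives $C(P)\le\Phi(P)$.

\end{document}
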